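\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximations to values of Bell polynomials]{A short proof of the
Hessami Pilehrood theorem on rational approximations to values of Bell polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kh.~and T.~Hessami Pilehrood on simultaneous
rational approximations to Bell polynomials in Euler's constant and zeta values.
One residue computation reduces it to a real Laplace integral and to an
estimate in absolute value along an arc of a parabola. We also restore a factor $n$
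missing from both estimates in the arXiv statement of the theorem, and show that
neither estimate holds without it.
\end{abstract}

\maketitle

\section{Introduction}

Rational approximations to Euler's constant $\gamma$ that are generated by a linear
recurrence and have error of order $e^{-2\sqrt{2n}}$ were found in 2007 by
A.~I.~Aptekarev and his coauthors \cite{ap}. Two years later T.~Rivoal \cite{ri} reached
the error $O(\exp(-\frac92n^{2/3}+\frac32n^{1/3}))$, and he also approximated $\gamma$ and
$\zeta(2)-\gamma^2$ simultaneously. Kh.~and T.~Hessami Pilehrood \cite{he2} then showed
that the sums
$$
q_n=\sum_{k=0}^n\binom nk^2k!,\qquad p_n=\sum_{k=0}^n\binom nk^2k!\,(2H_{n-k}-H_k),
$$
in which $H_k$ is the $k$-th harmonic number, satisfy
\begin{equation}\label{a2}
\frac{p_n}{q_n}-\gamma\sim2\pi e^{-4\sqrt n},\qquad
q_n\sim\frac{n!\,e^{2\sqrt n}}{2\sqrt{\pi e}\,n^{1/4}}\qquad(n\to\infty).
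\end{equation}
In \cite{he} they replaced the square of the binomial coefficient by its $a$-th power
and obtained simultaneous approximations to $a-1$ numbers, the first of which is $\gamma$.
That result is the subject of this paper.

Later, W.~Van Assche and T.~Wolfs \cite{vw} recovered the approximations to $\gamma$
with $a=3$ from multiple Laguerre polynomials. Their asymptotic method, carried out for
a related family, combines a computer-generated recurrence, Birkhoff--Trjitzinsky theory
and a saddle-point estimate. R.~Kalisch et al.\ \cite{ka} have recently derived
infinitely many third-order recurrences for $\gamma$ from Meijer $G$-functions.
For general $a$, the only proof of the theorem that we know is the original one.

To state the theorem, recall that the complete Bell polynomials $Y_\mu$ are given by
\begin{equation}\label{bell}
\exp\Bigl(\sum_{m=1}^\infty x_m\frac{t^m}{m!}\Bigr)
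=\sum_{\mu=0}^\infty Y_\mu(x_1,\ldots,x_\mu)\frac{t^\mu}{\mu!}
\end{equation}
and have integer coefficients \cite[\S3.3]{co}. We write
$H_k^{(m)}=\sum_{h=1}^kh^{-m}$, $D_n=\operatorname{lcm}(1,\ldots,n)$ and
$(\lambda)_m=\lambda(\lambda+1)\cdots(\lambda+m-1)$, with $(\lambda)_0=1$.

\begin{theorem}\label{t1}
Fix an integer $a\ge2$ and put $\kappa=(a-1)^2/(2a)$. For $1\le\mu\le a-1$ let
$$
q_n=\sum_{k=0}^n\binom nk^ak!,\qquad
p_{n,\mu}=\sum_{k=0}^n\binom nk^ak!\,Y_\mu(r_1(k),\ldots,r_\mu(k)),
$$
where $r_m(k)=(m-1)!\,\bigl(aH_{n-k}^{(m)}+(-1)^m(a-1)H_k^{(m)}\bigr)$, and let
$$
\alpha_\mu=Y_\mu\bigl(\gamma,\,1!(2a-1)\zeta(2),\,2!\zeta(3),\ldots,
(\mu-1)!(a+(-1)^\mu(a-1))\zeta(\mu)\bigr).
$$
For $1\le m\le a$ denote by $b_m(a)$ the coefficient of $u^m$ in the Taylor series of
\begin{equation}\label{bm}
-a\log\Bigl(1+\sum_{m=1}^a\frac{(2-\frac{m+1}a)_m}{(m+1)!}u^m\Bigr)
-\sum_{m=1}^a\frac{(2-\frac ma)_{m-1}}{m!}u^m.
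\end{equation}
Then for all $n\ge1$ we have $D_n^\mu\,p_{n,\mu}\in\mathbb Z$ and
\begin{equation}\label{form}
|p_{n,\mu}-q_n\alpha_\mu|\le\frac{c_\mu\,n!}{n^\kappa}
\exp\Bigl(\sum_{m=1}^{a-1}(-1)^mb_m(a)\cos\Bigl(\frac{2\pi m}a\Bigr)n^{1-\frac ma}\Bigr)
\end{equation}
with a constant $c_\mu=c_\mu(a)>0$. Furthermore, as $n\to\infty$,
\begin{equation}\label{den}
q_n=\frac{n!}{\sqrt a\,(2\pi)^{\frac{a-1}2}\,n^\kappa}
\exp\Bigl(\sum_{m=1}^a(-1)^mb_m(a)n^{1-\frac ma}\Bigr)\bigl(1+O(n^{-1/a})\bigr).
\end{equation}
\end{theorem}

The proof also yields the closed form
\begin{equation}\label{closed}
b_m(a)=-\frac{a\,(2-\frac ma)_{m-1}}{m\cdot m!},
\end{equation}
whose first values are $-a$, $\frac{1-a}2$ and $\frac{(1-a)(2a-3)}{6a}$.

Theorem \ref{t1} is \cite[Theorem 1]{he} with a necessary correction. (We refer
throughout to the arXiv text of \cite{he}, which we have not compared with the journal
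text.) There the exponent in both \eqref{form} and \eqref{den} is printed as
$\frac a2+\frac1{2a}=\kappa+1$, which contradicts \eqref{a2} when $a=2$. The cause is the
substitution $t=n\tau+1$ in \cite[Lemma 8]{he}, where the factor $n$ in $dt=n\,d\tau$ is
dropped. We have also excluded $n=0$, for which the bound is undefined. Formula
\eqref{den} shows that the printed asymptotics of $q_n$ fails for every $a$. The next
statement shows the same for the printed upper bound.

\begin{proposition}\label{p1}
Let $a\ge2$ and $\mu=1$. The quotient of the left-hand side of \eqref{form} by its
right-hand side does not tend to zero. Thus $\kappa$ cannot be increased in \eqref{form}.
\end{proposition}

The missing factor cancels when \eqref{form} is divided by \eqref{den}, so the rate of
convergence is exactly the one asserted in \cite[Corollary 1]{he}.

\begin{corollary}
For $a\ge2$ and $1\le\mu\le a-1$,
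$$
\alpha_\mu-\frac{p_{n,\mu}}{q_n}=O\Bigl(\exp\sum_{m=1}^{a-1}(-1)^mb_m(a)
\Bigl(\cos\frac{2\pi m}a-1\Bigr)n^{1-\frac ma}\Bigr).
$$
\end{corollary}

\begin{example}
When $a=3$, the numbers $\gamma$ and $\gamma^2+5\zeta(2)$ are approximated with error
$O(\exp(-\frac92n^{2/3}+\frac32n^{1/3}))$, and
$$
q_n=\frac{n!}{2\pi\sqrt3\,n^{2/3}}\,e^{3n^{2/3}-n^{1/3}+1/3}\bigl(1+O(n^{-1/3})\bigr).
$$
\end{example}

The proof in \cite{he} expresses the linear forms through Meijer $G$-functions by an
induction, in which an identity for generalized Bernoulli polynomials removes the dominant
term. These functions are expanded in a second family of integrals, indexed by the integers
from $-a$ to $a$, and each of those is evaluated asymptotically on an unbounded contour.
We use instead the derivatives of $\cot\pi z$ as kernels. They decay like
$e^{-2\pi|\im z|}$, so the dominant term never appears, and the induction, the Bernoulli
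polynomials and the second family are not needed. The complex integral that remains has
only to be bounded in absolute value. We take it over a bounded contour through one saddle
point, and a concavity argument justifies this contour for all $a$ and $\mu$ at once.

The tools themselves are not new. Lemma \ref{l1} is \cite[Lemma 1]{he}, reproved by
shifting the summation index as in \cite{sz,dz}. Lemma \ref{l2} is a variant of the
Abel--Plana formula, which is applied to similar sums in \cite[Ch.~8]{ol}. Derivatives of
the cotangent serve as kernels for linear forms in zeta values in \cite{zu}. Locating
the saddle points by Lagrange inversion is taken from \cite{he}, rescaling by a fractional
power of $n$ occurs in \cite{vw}, and parabolas are familiar contours for integrals of
Hankel type \cite{wt}. Our proof relies on no result of \cite{he}.

\section{Reduction to two integrals}

From now on all implied constants depend only on $a$ and, except in Lemma \ref{l1}, $n$ is
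sufficiently large. Put
$$
\eps=n^{-1/a},\qquad N=n^{1-1/a},\qquad M=\lfloor8N\rfloor+\tfrac32,
$$
so that $1/N\le\eps$ and $N^{(a-1)/2}=n^\kappa$. We work with the entire function
$$
T(z)=\frac{n!^{a-1}}{\Gamma(1+z)^a\,\Gamma(n+1-z)^{a-1}},
$$
which satisfies $n!\,T(n-k)=\binom nk^ak!$, and with the sums
$$
S_{n,\nu}=(-1)^\nu\sum_{j=0}^nT^{(\nu)}(j),\qquad0\le\nu\le a-1.
$$

\begin{lemma}\label{l1}
Let $n\ge1$, $1\le\mu\le a-1$ and $\alpha_0=1$. Then $D_n^\mu\,p_{n,\mu}\in\mathbb Z$,
$$
q_n=n!\,S_{n,0}\qquad\text{and}\qquad
p_{n,\mu}-q_n\alpha_\mu=n!\sum_{\nu=1}^\mu\binom\mu\nu\alpha_{\mu-\nu}S_{n,\nu}.
$$
\end{lemma}

\begin{proof}
By \eqref{bell}, $D_n^\mu Y_\mu(r_1,\ldots,r_\mu)=Y_\mu(D_nr_1,\ldots,D_n^\mu r_\mu)$, and
this is an integer because every $D_n^mr_m(k)$ is.

Since $\log\Gamma(1-t)=\gamma t+\sum_{m\ge2}\zeta(m)t^m/m$, the exponential generating
function of the $\alpha_\mu$ is $G(t)=\Gamma(1-t)^a\Gamma(1+t)^{a-1}$. Likewise, with
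$j=n-k$,
\begin{equation}\label{gen}
\begin{split}
\sum_{\mu=0}^\infty Y_\mu(r_1(k),\ldots,r_\mu(k))\frac{t^\mu}{\mu!}
&=\prod_{h=1}^j\Bigl(1-\frac th\Bigr)^{-a}\prod_{h=1}^k\Bigl(1+\frac th\Bigr)^{1-a}\\
&=G(t)\,\frac{T(j-t)}{T(j)}.
\end{split}
\end{equation}
Multiply by $n!\,T(j)$, sum over $j$ and compare the coefficients of $t^\mu$.
\end{proof}

Let $C$ be a simple path from a point $A<0$ to $M$ which lies, apart from its ends, in the
upper half-plane. It will be chosen in Section \ref{s3}. Define
$$
K(z)=\frac{e^{2\pi iz}}{1-e^{2\pi iz}},\qquad
I_n=\int_A^MT(z)\,dz,\qquad J_{n,\nu}=\int_CT(z)K^{(\nu)}(z)\,dz.
$$

\begin{lemma}\label{l2}
We have
\begin{align*}
S_{n,0}&=I_n+2\re J_{n,0}+O(e^{-2aN}),\\
S_{n,\nu}&=2\re J_{n,\nu}+O(e^{-2aN}),\qquad1\le\nu\le a-1.
\end{align*}
\end{lemma}

\begin{proof}
Let $0\le\nu\le a-1$. The function $R(z)=T(z)(\pi\cot\pi z)^{(\nu)}$ is real on the real
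axis and has residue $(-1)^\nu T^{(\nu)}(j)$ at an integer $j$. It is regular at the
negative integers, where $T$ has zeros of order $a\ge\nu+1$. Integrate it over the closed
contour formed by $C$ and its mirror image $\overline C$. As
$\frac i2\cot\pi z=\frac12+K(z)$, the result is
$$
(-1)^\nu\sum_{0\le j<M}T^{(\nu)}(j)
=\frac1{2\pi i}\Bigl(\int_{\overline C}-\int_C\Bigr)R\,dz
=2\re\int_CT\cdot\bigl(\tfrac12+K\bigr)^{(\nu)}dz.
$$
The constant $\frac12$ contributes $I_n$ if $\nu=0$ and nothing otherwise.

For the remaining terms, $M<j\le n$, we have $j>8N>e^2N$, and so
$$
T(j)\le\frac{n^{(a-1)j}}{j!^a}\le\Bigl(\frac{eN}j\Bigr)^{aj}\le e^{-8aN}.
$$
If $|t|\le\frac12$, then $|1\pm t/h|^{-1}\le(h+1)/h$, and \eqref{gen} gives
$|T(j-t)|\ll n^{2a}T(j)$. By Cauchy's inequality these terms contribute
$O(n^{2a+1}e^{-8aN})=O(e^{-2aN})$.
\end{proof}

\section{Saddle points and the contour}\label{s3}

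Put $\theta=\pi/a$ and $z=Ns$. Logarithms and powers of $s$ and $z$ are taken with argument
in $(-\pi/2,3\pi/2)$. The phase functions of $I_n$ and $J_{n,\nu}$ will be, respectively,
the cases $\ell=0$ and $\ell=1$ of
\begin{equation}\label{f}
f_\ell(s)=as(1-\log s)+2\pi i\ell s-(a-1)\sum_{m=2}^\infty\frac{\eps^{m-1}s^m}{m(m-1)}.
\end{equation}
They depend analytically on $\eps$, also at $\eps=0$.

\begin{lemma}\label{l3}
Uniformly for $s$ in a fixed compact subset of $\{\im s\ge0,\ s\ne0\}$,
$$
T(z)=(2\pi Ns)^{-a/2}e^{Nf_0(s)}(1+O(\eps))\times
\begin{cases}1,&\re s\ge0,\\(1-e^{2\pi iz})^a,&\re s<0.\end{cases}
$$
\end{lemma}

\begin{proof}
For $\re z\ge0$ and $|z|\to\infty$, Stirling's formula reads
\begin{equation}\label{st1}
1/\Gamma(1+z)=(2\pi z)^{-1/2}e^{z-z\log z}\bigl(1+O(1/|z|)\bigr).
\end{equation}
For $\re z<0\le\im z$, apply it at $-z=e^{-\pi i}z$ and use the reflection formula
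$1/\Gamma(1+z)=\Gamma(1-z)\sin(\pi z)/(\pi z)$. This gives \eqref{st1} with the additional
factor $1-e^{2\pi iz}$ on the right. For bounded $s$, \eqref{st1} also gives
\begin{equation}\label{st2}
\frac{n!}{\Gamma(n+1-z)}
=n^z\exp\Bigl(-n\sum_{m=2}^\infty\frac{(\eps s)^m}{m(m-1)}\Bigr)(1+O(\eps)),
\end{equation}
the series being equal to $\eps s+(1-\eps s)\log(1-\eps s)$. Now multiply, using
$n^{a-1}=N^a$.
\end{proof}

Write
$$
B_\ell(n)=\sum_{m=1}^a(-1)^mb_m(a)\,e^{2i\ell m\theta}\,n^{1-\frac ma},\qquad\ell=0,1.
$$

\begin{lemma}\label{l4}
For $\ell=0,1$ there is a point $s_\ell=e^{2i\ell\theta}+O(\eps)$, analytic in $\eps$
near $0$, such that
$$
f_\ell'(s_\ell)=0,\qquad Nf_\ell(s_\ell)=B_\ell(n)+O(\eps).
$$
It is real if $e^{2i\ell\theta}$ is real. Moreover, \eqref{closed} holds.
\end{lemma}

\begin{proof}
By Lagrange's inversion formula \cite[\S2.2]{db}, the solution of $y=u(1+y)^{1-1/a}$ that
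is analytic and vanishes at $u=0$ is
$$
y(u)=\sum_{m=1}^\infty\binom{m-m/a}{m-1}\frac{u^m}m
=\sum_{m=1}^\infty\frac{(2-\frac ma)_{m-1}}{m!}u^m.
$$
Hence \eqref{bm} agrees up to $O(u^{a+1})$ with
$$
\beta(u)=-a\log(y/u)-y=-(a-1)\log(1+y)-y.
$$
From \eqref{f} we find
\begin{align*}
f_\ell'(s)&=2\pi i\ell-a\log s+(a-1)\log(1-\eps s),\\
\eps\bigl(f_\ell(s)-sf_\ell'(s)\bigr)&=\eps s-(a-1)\log(1-\eps s).
\end{align*}
Take $u=-e^{2i\ell\theta}\eps$ and $s_\ell=-y(u)/\eps=e^{2i\ell\theta}(1+y(u))^{1-1/a}$.
The first line gives $f_\ell'(s_\ell)=0$. The second then gives
$Nf_\ell(s_\ell)=n\beta(u)=B_\ell(n)+O(\eps)$.

Finally, logarithmic differentiation of the equation for $y$ shows that
$uy'=ay(1+y)/(a+y)$. Thus $u\beta'=-ay$, which is \eqref{closed}.
\end{proof}

Let $w_1=\sqrt{s_1}=e^{i\theta}+O(\eps)$ and consider the arc of a parabola
\begin{equation}\label{par}
s=(w_1+v)^2,\qquad v_-\le v\le v_+,
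\end{equation}
where $v_-=-\re w_1$ and $v_+>0$ is determined by $\re s=M/N$. Since
$v_+\to\sqrt{8+\sin^2\theta}-\cos\theta$, we have $1<v_+<4$. We choose for $C$ the image
of this arc under $z=Ns$, followed by the vertical segment down to $M$. Its initial point
is $A=-N(\im w_1)^2\in(-2N,0)$, and Lemma \ref{l3} applies on the whole of $C$.

\begin{lemma}\label{l5}
There is a constant $c=c(a)>0$ such that on the arc \eqref{par}
$$
\re f_1(s)\le\re f_1(s_1)-cv^2.
$$
\end{lemma}

\begin{proof}
Put $g_\eps(v)=\re f_1((w_1+v)^2)$. As $g_\eps'(0)=0$, the quotient
$$
Q(v,\eps)=\frac{g_\eps(v)-g_\eps(0)}{v^2}=\int_0^1(1-t)\,g_\eps''(tv)\,dt
$$
is continuous near the compact set $[-\cos\theta,4]\times\{0\}$. Since
$v_-\to-\cos\theta$, it is enough to show that $Q<0$ on this set.

So let $\eps=0$ and $w=e^{i\theta}+v$. Then
$$
g_0'(v)=-4a\re\bigl(w(\log w-i\theta)\bigr),\qquad g_0''(v)=-4a(1+\log|w|).
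$$
For $v\ge-\cos\theta$ the modulus $|w|$ increases, so $g_0'$ is strictly concave. Also
$$
g_0'(-\cos\theta)=4a\Bigl(\frac\pi2-\theta\Bigr)\sin\theta\ge0,\qquad
g_0'(0)=0,\qquad g_0''(0)=-4a.
$$
Therefore $g_0'>0$ for $-\cos\theta<v<0$ and $g_0'<0$ for $v>0$. It follows that
$Q(v,0)<0$ for $v\ne0$, while $Q(0,0)=-2a$.
\end{proof}

\section{Estimates of the integrals $I_n$ and $J_{n,\nu}$}

Since $b_1(a)=-a$, we have $B_0(n)\sim aN$ and $\re B_1(n)=(a\cos2\theta+o(1))N$.
In particular, terms $O(e^{-2aN})$ are exponentially smaller than the right-hand sides in
the next two lemmas.

\begin{lemma}\label{l6}
For $0\le\nu\le a-1$ we have $|J_{n,\nu}|\ll N^{(1-a)/2}e^{\re B_1(n)}$.
\end{lemma}

\begin{proof}
Put $\xi=e^{2\pi iz}$, so that $|\xi|\le1$ on $C$. Repeated differentiation gives
\begin{equation}\label{K}
K^{(\nu)}(z)=(2\pi i)^\nu\frac{\xi P_\nu(\xi)}{(1-\xi)^{\nu+1}},
\end{equation}
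where $P_\nu$ is a polynomial with $P_\nu(0)=1$. Where $\re z<0$, the denominator is
cancelled by the factor $(1-\xi)^a$ of Lemma \ref{l3}. Elsewhere on $C$ we have
$|1-\xi|\ge\frac12$, because $\im z\gg N$ on the rest of the parabola and $\xi<0$ on the
vertical segment. Since $\xi e^{Nf_0(s)}=e^{Nf_1(s)}$, we obtain
\begin{equation}\label{maj}
|T(z)K^{(\nu)}(z)|\ll N^{-a/2}e^{N\re f_1(s)},\qquad z\in C.
\end{equation}
On the parabola $|dz|\ll N\,dv$, so by Lemmas \ref{l4} and \ref{l5} its contribution is
$$
\ll N^{1-a/2}e^{\re B_1(n)}\int_{-\infty}^\infty e^{-cNv^2}dv
\ll N^{(1-a)/2}e^{\re B_1(n)}.
$$
On the vertical segment $\re s\ge8$ and $0\le\arg s\le2\arg(w_1+v_+)\le2\theta$, whence
\begin{align*}
\re f_1(s)&=a(1-\log|s|)\re s+a(\arg s-2\theta)\im s+O(\eps)\\
&\le-8a+O(\eps).
\end{align*}
The segment therefore contributes $O(e^{-2aN})$.
\end{proof}

\begin{lemma}\label{l7}
We have $I_n=a^{-1/2}(2\pi N)^{(1-a)/2}e^{B_0(n)}(1+O(\eps))$.
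\end{lemma}

\begin{proof}
By \eqref{st1} and its reflected form, $|1/\Gamma(1+z)|\ll e^{z-z\log|z|}$ for all real
$z\ne0$. On $[-2,\frac12]$ we have $s-s\log|s|<0.85$. Together with \eqref{st2}, this shows
that $[A,N/2]$ contributes $O(e^{0.9aN})$ to $I_n$, which is negligible. On $[N/2,M]$ the
integrand is positive, and by Lemma \ref{l3} this part equals
$$
N(2\pi N)^{-a/2}(1+O(\eps))\int_{1/2}^{M/N}s^{-a/2}e^{Nf_0(s)}\,ds.
$$
We apply Laplace's method. On the interval of integration $f_0''\le-a/s\le-a/9$, and the
first four derivatives of $f_0$ are bounded uniformly in $n$. With $s=s_0+t/\sqrt N$,
Taylor's formula therefore gives
\begin{multline*}
(s/s_0)^{-a/2}e^{N(f_0(s)-f_0(s_0))}\\
=e^{f_0''(s_0)t^2/2}\Bigl(1+\frac{\lambda_1t+\lambda_3t^3}{\sqrt N}\Bigr)
+O\Bigl(\frac{1+t^6}N\,e^{-at^2/18}\Bigr),
\end{multline*}
where $\lambda_1,\lambda_3$ are bounded and independent of $t$. The first term on the right
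may be integrated over all real $t$ at an exponentially small cost, and its odd part then
drops out. As $s_0=1+O(\eps)$, $f_0''(s_0)=-a+O(\eps)$ and $1/N\le\eps$, the integral over
$s$ equals $\sqrt{2\pi/(aN)}\,e^{Nf_0(s_0)}(1+O(\eps))$. It remains to use Lemma \ref{l4}.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Proposition \ref{p1}}

\begin{proof}[Proof of Theorem \ref{t1}]
The integrality statement is part of Lemma \ref{l1}. Lemmas \ref{l1}, \ref{l2} and \ref{l6}
give, for large $n$,
$$
|p_{n,\mu}-q_n\alpha_\mu|\ll n!\,n^{-\kappa}e^{\re B_1(n)}.
$$
This is \eqref{form}, since the term $m=a$ of $B_1(n)$ is constant. Enlarging $c_\mu$ covers
the finitely many remaining $n\ge1$. As $\cos2\theta<1$, Lemmas \ref{l6} and \ref{l7} show
that $J_{n,0}$ is exponentially smaller than $I_n$. Hence $q_n=n!\,I_n(1+O(\eps))$ by
Lemmas \ref{l1} and \ref{l2}, and Lemma \ref{l7} gives \eqref{den}.
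\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Put $v=t/\sqrt N$ in the parabolic part of $J_{n,1}$. If $a\ge3$, the range of $t$ expands
to $\mathbb R$, and we set $\eta=1$. If $a=2$, then $s_1<0$ and $v_-=0$, so the range expands
to $(0,\infty)$, and we set $\eta=\frac12$. For fixed $t$ in the limiting range we have
$\xi\to0$ and $N(f_1(s)-f_1(s_1))\to-2at^2$. Also $dz=2\sqrt N(w_1+v)\,dt$ and
$w_1^{1-a}\to-e^{i\theta}$. By \eqref{maj} and Lemma \ref{l5}, dominated convergence
applies, and Lemmas \ref{l3}, \ref{l4} and \eqref{K} yield
$$
J_{n,1}\sim-2\pi i\,\eta\,e^{i\theta}a^{-1/2}(2\pi N)^{(1-a)/2}e^{B_1(n)}.
$$
Consequently, by Lemmas \ref{l1} and \ref{l2},
$$
p_{n,1}-\gamma q_n=\frac{4\pi\eta\,n!\,e^{\re B_1(n)}}{\sqrt a\,(2\pi)^{\frac{a-1}2}\,n^\kappa}
\Bigl(\sin\bigl(\theta+\im B_1(n)\bigr)+o(1)\Bigr).
$$
For $a=2$ the sine equals $1$, and we recover \eqref{a2}. For $a\ge3$ the sequence
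$\im B_1(n)\sim aN\sin2\theta$ tends to infinity while its consecutive differences tend to
zero, so the sine exceeds $\frac12$ for infinitely many $n$.
\end{proof}

\end{document}
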